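\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\yo}{y_{\mathrm{opt}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Optimal Convergence Rates for First-Order Distributed Optimization over Time-Varying Graphs}
\author{Claude}
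\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a network of agents can minimize the average of their local functions when each iteration allows one gradient evaluation and one gossip step over a time-varying graph. Sundararajan, Van Scoy, and Lessard bounded the linear rate of a given algorithm by a small semidefinite program. We prove that, for explicit algorithms, their bound equals the worst-case rate. We then find the best rate that any algorithm can have, for every condition ratio $\kappa>1$ and graph parameter $\sigma\in[0,1)$, both for sector-bounded gradients and for smooth strongly convex functions. In the latter case with $\kappa\ge4$, it is
$\max\{1-1/\sqrt\kappa,\ (\sigma+q_0)/(1+\sigma q_0)\}$, where $q_0=(\sqrt\kappa-1)/(\sqrt\kappa+1)$.
The optimal rates are attained by an algorithm that stores at most five vectors and transmits one. The matching lower bounds cover all methods built from gradients, gossip steps, and linear combinations, including adaptive methods with unlimited memory and message size.
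\end{abstract}

\section{Introduction}

Consider $n$ agents that cooperate to solve
\begin{equation}\label{eq:problem}
\min_{y\in\R^d}\ \frac1n\sum_{i=1}^n f_i(y),
\end{equation}
where only agent $i$ can evaluate $\nabla f_i$. At iteration $k$, the agents exchange information through a gossip matrix $W^k$, which may be chosen adversarially. The difficulty of the problem is measured by the condition ratio $\kappa$ of the local functions and by the factor $\sigma$ by which one gossip step reduces disagreement. Each source of difficulty is well understood in isolation.

\paragraph{Consensus} When $\kappa=1$, the task is to compute an average. Plain gossip has linear rate $\sigma$, and this cannot be improved over time-varying graphs~\cite{SVL}.

\paragraph{Optimization} When $n=1$, the best rate for sector-bounded gradients is the gradient descent rate $\frac{\kappa-1}{\kappa+1}$~\cite{LS}. For smooth strongly convex functions it is $1-1/\sqrt\kappa$, which is attained by the triple momentum method~\cite{TM} and was proved optimal by Drori and Taylor~\cite{DT}.

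\medskip
For the combined problem with sector-bounded gradients, Sundararajan, Van Scoy, and Lessard~\cite{SVL} gave a semidefinite program (SDP) whose feasibility is sufficient for a given linear rate, together with numerical evidence that it is tight. They used it to design the SVL algorithm. Their lower bound, $\max\{\frac{\kappa-1}{\kappa+1},\sigma\}$, does not in general match the rate of SVL.

Later work sharpened this picture in several ways. For smooth strongly convex functions, Kovalev et al.~\cite{KGRG} showed that the optimal number of communication rounds has order $\frac{\sqrt\kappa}{1-\sigma}\log\frac1\varepsilon$; see also~\cite{LL}, and~\cite{Scaman} for fixed undirected graphs. This determines the exponent of the optimal rate up to a constant factor. Tian, Chai, and Xu~\cite{TCX1,TCX2} found exact rates for two particular algorithms, DIGing and AugDGM, on fixed graphs. Colla and Hendrickx~\cite{CH} bound the performance of a given algorithm numerically, and Zhang et al.~\cite{Zhang} synthesize distributed algorithms by Nevanlinna--Pick interpolation. To our knowledge, neither the tightness of the SDP nor the optimal rate as a function of $(\kappa,\sigma)$ was known. Our contributions are as follows.

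\vspace{1mm}\noindent
\textbf{Exact analysis.} We prove the converse of the main theorem of~\cite{SVL}: the infimum of the rates certified by the SDP is the true worst-case rate (Theorem~\ref{thm:exact}).

\vspace{1mm}\noindent
\textbf{Optimal rates.} We determine the optimal rate for all $\kappa>1$ and $\sigma\in[0,1)$, for both function classes (Theorem~\ref{thm:main}). The upper and lower bounds on the error after $k$ iterations differ by a factor independent of $k$.

\vspace{1mm}\noindent
\textbf{Algorithm design.} We give an algorithm that attains these rates with the same communication and gradient cost per iteration as SVL. Under the assumptions of~\cite{SVL}, it matches centralized gradient descent exactly when $\sigma\le\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$. This threshold tends to one as $\kappa$ grows, whereas that of SVL stays below $1/\sqrt2$.

\medskip
Section~\ref{sec:prelim} describes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:design} presents the algorithm, and Section~\ref{sec:compare} compares it with earlier ones. The longer proofs are in the appendix.

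\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $0<m<L$ and $0\le\sigma<1$. We set
\[
\kappa=\frac Lm,\qquad q=\frac{\kappa-1}{\kappa+1},\qquad q_0=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad E(a)=\frac{1+a}{1-a},\qquad \Pi=\tfrac1n11^\tp .
\]
Points of $\R^d$ are row vectors, and $|\cdot|$ is the Euclidean or Frobenius norm. A \emph{signal} $x\in\R^{n\times d}$ has one row $x_i$ per agent. Its average is $\bar x$ and its disagreement is $x_\perp=(I-\Pi)x$. For signals we use $\ip{x}{x'}=\frac1n\sum_i\ip{x_i}{x_i'}$, so that $\norm x^2=|\bar x|^2+\norm{x_\perp}^2$. For operators, $\norm\cdot$ is the spectral norm. A tilde denotes the deviation from a steady-state value: $\tilde x^k=x^k-x^\star$.

\subsection{Function and Graph Assumptions}

\begin{assumption}\label{as:f}
The $f_i$ are continuously differentiable, and there is a point $\yo$ at which the gradients $u_i^\star=\nabla f_i(\yo)$ sum to zero. The functions belong to one of two classes.
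\begin{itemize}
\item Class $\cS$ (sector-bounded): for all $i$ and $y$, with $\tilde y=y-\yo$ and $\tilde u=\nabla f_i(y)-u_i^\star$,
\begin{equation}\label{eq:sector}
\ip{L\tilde y-\tilde u}{\tilde u-m\tilde y}\ge0,\qquad\text{equivalently}\qquad
\bigl|\tilde u-\tfrac{L+m}2\tilde y\bigr|\le\tfrac{L-m}2|\tilde y| .
\end{equation}
\item Class $\cF$: each $f_i$ is $m$-strongly convex with $L$-Lipschitz gradient.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:W}
For all $k$, we have $W^k1=1$, $1^\tp W^k=1^\tp$, and $\norm{W^k-\Pi}\le\sigma$.
\end{assumption}

Class $\cS$ contains $\cF$. Together with Assumption~\ref{as:W}, it is the setting of~\cite{SVL}, where the Laplacian is $I-W^k$. An \emph{instance} is a choice of $n$, $d$, functions, and gossip matrices. We put $y_i^\star=\yo$ and define the \emph{size} of the instance as $\Delta=\norm{y^\star}+\norm{u^\star}/L$.

\subsection{Algorithm Form}

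Following~\cite{SVL}, a time-invariant algorithm is described by
\begin{subequations}\label{eq:alg}
\begin{gather}
\bmat{x_i^{k+1}\\y_i^k\\z_i^k}=\bmat{A&B_u&B_v\\C_y&D_{yu}&D_{yv}\\C_z&D_{zu}&D_{zv}}\bmat{x_i^k\\u_i^k\\v_i^k},\label{eq:alg1}\\
u_i^k=\nabla f_i(y_i^k),\qquad v_i^k=z_i^k-\sum_jW_{ij}^kz_j^k,\qquad \sum_iF_xx_i^0=0 .
\end{gather}
\end{subequations}
The state $x_i^k$ and the message $z_i^k$ may have several rows. We call the algorithm \emph{valid} if it has the following properties.
\begin{itemize}
\item \textbf{Explicit updates:} the square matrix formed by the four $D$ blocks is strictly triangular after a simultaneous permutation of rows and columns.
\item \textbf{Invariant:} $\cN=\operatorname{null}(F_x)$ is $A$-invariant and contains $B_u$.
\item \textbf{Fixed point:} there are vectors $\theta\in\cN$ and $\theta'$ with $A\theta=\theta$, $C_y\theta=1$, $(A-I)\theta'=B_u$, $C_y\theta'=D_{yu}$, and $C_z\theta'=D_{zu}$. Then $x_i^\star=\theta\yo-\theta'u_i^\star$ is a fixed point with output $\yo$.
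\end{itemize}
A valid algorithm is \emph{one-round} if all $D$ blocks vanish except possibly one of $D_{yv}$ and $D_{zu}$. This is the implementability condition of~\cite{SVL}. The \emph{worst-case rate} $\rho_{\rm wc}$ is the supremum of $\limsup_k\norm{\tilde x^k}^{1/k}$ over all instances of class $\cS$ and all admissible initial states.

Our lower bounds hold for a larger family. A \emph{span method} is any deterministic rule that, given the gossip matrices and the past gradients, picks signals $y^k$ with
\begin{equation}\label{eq:span}
y^k\in\cU^k+W^k\cU^k,\qquad\text{where}\quad \cU^0=\{0\},\quad \cU^{k+1}=\cU^k+W^k\cU^k+\spn\{u^k\},
\end{equation}
and $u_i^k=\nabla f_i(y_i^k)$. Such a method may store and transmit every signal it has seen, and its coefficients may change adaptively.

\subsection{The Semidefinite Program}

Let $(x^+,y,z)$ be the image of $(x,u,v)$ under~\eqref{eq:alg1} with $d=1$. The SDP of~\cite{SVL} asks for $P\succ0$, $Q\succ0$, and $\Gamma\succeq0$ such that
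\begin{subequations}\label{eq:sdp}
\begin{align}
(x^+)^\tp Px^+-\rho^2x^\tp Px+2(Ly-u)(u-my)&\le0,\label{eq:sdpa}\\
(x^+)^\tp Qx^+-\rho^2x^\tp Qx+2(Ly-u)(u-my)+\sigma^2z^\tp\Gamma z-(z-v)^\tp\Gamma(z-v)&\le0.\label{eq:sdpb}
\end{align}
\end{subequations}
The first inequality is required for all $x\in\cN$ and $u\in\R$ with $v=0$, and the second for all $(x,u,v)$. The main theorem of~\cite{SVL} is proved by showing that the quadratic form of $\Pi\otimes P+(I-\Pi)\otimes Q$ in $\tilde x^k$ then decreases by the factor $\rho^2$ at each step. Hence, on every instance of class $\cS$,
\begin{equation}\label{eq:svl}
\norm{\tilde x^k}\le C\rho^k\norm{\tilde x^0},
\end{equation}
where $C$ depends only on $P$ and $Q$. Let $\rho_{\rm sdp}$ be the infimum of the $\rho>0$ for which~\eqref{eq:sdp} is feasible.

\section{Main Results}\label{sec:main}

Our first result, proved in Appendix~\ref{app:exact}, shows that the SDP is not conservative.

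\begin{thm}[Exact analysis]\label{thm:exact}
Every valid algorithm satisfies $\rho_{\rm wc}=\rho_{\rm sdp}$.
\end{thm}

We next optimize over algorithms. Let $M_\cS(\rho)=E(\rho)$ and $M_\cF(\rho)=(1-\rho)^{-2}$. For $\cC\in\{\cS,\cF\}$, let $r_\cC\in[0,1)$ be the solution of
\begin{equation}\label{eq:root}
\bigl(E(\rho)^2-1\bigr)\,\frac{M_\cC(\rho)-1}{\kappa M_\cC(\rho)-1}=E(\sigma)^2-1 .
\end{equation}
The solution is unique because the left side increases strictly from $0$ to $\infty$. After clearing denominators, the two equations are
\begin{align*}
r_\cS:&\quad (1-q)(1-\sigma)^2\rho^2=\sigma(1-\rho)^2(\rho+q),\\
r_\cF:&\quad (1-\sigma)^2\rho^2(2-\rho)=\sigma(1-\rho)^2\bigl(\kappa-(1-\rho)^2\bigr).
\end{align*}

\begin{thm}[Optimal rates]\label{thm:main}
Define
\begin{equation}\label{eq:rates}
\rho_\cS=\max\{q,\ r_\cS\},\qquad
\rho_\cF=\max\Bigl\{1-\frac1{\sqrt\kappa},\ \frac{\sigma+q_0}{1+\sigma q_0},\ r_\cF\Bigr\}.
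\end{equation}
For $\cC\in\{\cS,\cF\}$ there are constants $c,C>0$, depending only on $m$, $L$, and $\sigma$, such that the following hold.
\begin{enumerate}
\item[(a)] On every instance of class $\cC$, Algorithm~1 of Section~\ref{sec:design} satisfies
\[
\norm{y^k-y^\star}\le C\Delta\,\rho_\cC^k\qquad\text{for all }k\ge0 .
\]
\item[(b)] For every span method and every $N$, there is an instance of class $\cC$ with $\Delta>0$ on which
\[
|y_i^k-\yo|\ge c\,\Delta\,\rho_\cC^k\qquad\text{for all $i$ and all }k\le N .
\]
The matrices $W^k$ can be taken entrywise positive and either all equal or all symmetric.
\end{enumerate}
\end{thm}

Parts (a) and (b) are proved in Appendices~\ref{app:upper} and~\ref{app:lower}. By the last sentence of (b), fixed directed graphs and time-varying undirected graphs are each as hard as the general case. Combining the two theorems solves the nonconvex problem of minimizing $\rho_{\rm sdp}$ over algorithms; see Appendix~\ref{app:cor}.

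\begin{cor}\label{cor:lti}
The minimum of $\rho_{\rm wc}=\rho_{\rm sdp}$ over all valid one-round algorithms, with any number of states and communicated variables, is $\rho_\cS$. It is attained with at most four states and one communicated variable.
\end{cor}

\begin{rem}[Simplified formulas]\label{rem:simple}
For class $\cS$, the left side of~\eqref{eq:root} equals $\kappa-1$ at $\rho=q$. Hence $\rho_\cS=q$ if and only if $\sigma\le q_0$.

The middle term of $\rho_\cF$ is the solution of
\begin{equation}\label{eq:product}
\frac{1+\rho}{1-\rho}=\sqrt\kappa\;\frac{1+\sigma}{1-\sigma}.
\end{equation}
At this $\rho$, equation~\eqref{eq:root} would hold with $E(\sigma)^2$ in place of $M_\cC(\rho)$. If $\kappa\ge4$, then $M_\cF(\rho)=(E(\rho)+1)^2/4\ge E(\sigma)^2$, so $r_\cF$ can be dropped from~\eqref{eq:rates}. If also $\sigma\ge\frac13$, then $\rho_\cF$ is given by~\eqref{eq:product} alone.
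\end{rem}

\begin{rem}[Scope]
Worst cases are taken over all $n$ and $d$, and in Theorem~\ref{thm:main}(b) both grow with $N$. In a span method, as in~\eqref{eq:alg}, all agents use the same coefficients and communicate only through $W^k$. Protocols that route individual messages are not covered. The instances for Theorem~\ref{thm:exact} may have negative weights, as permitted by Assumption~\ref{as:W} and by~\cite{SVL}.
\end{rem}

\section{Algorithm Design}\label{sec:design}

\subsection{Choosing the Algorithm Parameters}

Fix a class $\cC$ and let $\rho=\rho_\cC$ and $R=E(\rho)$. Put $\mu=1$ for class $\cS$ and $\mu=\min\{R/\kappa,\ 1/(1-\rho^2)\}$ for class $\cF$. Define
\begin{gather*}
t=\frac{\mu\kappa R-1}{R^2-1},\qquad S=\sqrt{1+\frac{\mu R-1}t},\qquad \hat\sigma=\frac{S-1}{S+1},\qquad
(\Lambda_1,\Lambda_2,\Lambda_3)=\Bigl(\frac\rho{\hat\sigma},\ \rho\hat\sigma,\ -\rho\Bigr),\\
\pi_1=\pi_2=\frac{\mu(R^2-S^2)}{2S^2(\mu R-1)},\quad \pi_3=\frac{R(1-t)}{tS^2},\quad
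h=\max\{0,1-\mu\},\quad h'=\max\{0,1-\tfrac1\mu\}.
\end{gather*}
Note that $hh'=0$ and $\mu=(1-h)/(1-h')$.

\begin{prop}\label{prop:param}
We have $0<t\le1$, $0<\hat\sigma<\rho$, $\sigma\le\hat\sigma$, $h,h'\le\rho^2$, $\pi_1=\pi_2>0$, and $\pi_3\ge0$. Moreover, with $X=E(\rho\lambda)$ and $Z=(tX+(1-t)/X)/\mu$, the following identity in $\lambda$ holds:
\begin{equation}\label{eq:K}
K(\lambda):=\sum_{j=1}^3\pi_jE(\Lambda_j\lambda)=\frac{RZ-X}{R-XZ}.
\end{equation}
At $\lambda=1$, we have $Z=\kappa$ and $K=-1$.
\end{prop}

\begin{proof}
The inequality $\rho\ge q$ means $R/\kappa\ge1$, and $\rho\ge1-1/\sqrt\kappa$ means $R/\kappa\ge1-\rho^2$. So for both classes, $1-\rho^2\le\mu\le\min\{R/\kappa,1/(1-\rho^2)\}$. This gives $h,h'\le\rho^2$, $\mu R>1$, and $0<t\le1$. Next,
\[
S^2-1=(R^2-1)\frac{\mu R-1}{\kappa\mu R-1},
\]
so $1<S<R$. If $\mu R=M_\cC(\rho)$, then $S\ge E(\sigma)$ because $\rho\ge r_\cC$. Otherwise $\cC=\cF$, $\mu=R/\kappa$, and $S=R/\sqrt\kappa$. Then $S\ge E(\sigma)$ because $\rho$ is at least the solution of~\eqref{eq:product}. This proves the inequalities.

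For~\eqref{eq:K}, the three terms $E(\Lambda_j\lambda)$ equal $\frac{SX-1}{S-X}$, $\frac{SX+1}{S+X}$, and $\frac1X$. Using $\mu R-1=t(S^2-1)$, both sides reduce to
\[
\frac{(Rt-\mu)X^2+R(1-t)}{tX(S^2-X^2)} .
\]
At $\lambda=1$ we have $X=R$, so $Z=(1+t(R^2-1))/(\mu R)=\kappa$ and $K=-1$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1.} Initialize the signals $x_{(1)}^0,x_{(2)}^0,x_{(3)}^0,w^0,a^{-1},b^{-1}$ to zero. For $k=0,1,2,\dots$:

\smallskip
\textbf{Local communication}
\[
\xi_{(1)}^k=\Lambda_1W^kx_{(1)}^k,\qquad \xi_{(2)}^k=\Lambda_2x_{(2)}^k,\qquad \xi_{(3)}^k=\Lambda_3x_{(3)}^k
\]
\textbf{Local gradient computation}
\begin{gather*}
(L-m)\,y^k=ha^{k-1}+h'b^{k-1}+(1-h')\Bigl(\frac{\mu-1}2w^k+\frac{\mu R-1}{R-1}\sum_j\pi_j\xi_{(j)}^k\Bigr)\\
u_i^k=\nabla f_i(y_i^k),\qquad a^k=Ly^k-u^k,\qquad b^k=u^k-my^k
\end{gather*}
\textbf{Local state update}
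\begin{gather*}
p^k=\frac{a^k-ha^{k-1}}{1-h},\qquad s^k=\frac{b^k-h'b^{k-1}}{1-h'},\qquad r^k=\rho(p^k-s^k-w^k)-(p^k+s^k)\\
x_{(j)}^{k+1}=\xi_{(j)}^k+r^k\quad(j=1,2,3),\qquad w^{k+1}=\rho^2w^k+(1-\rho^2)(p^k-s^k)
\end{gather*}
\end{minipage}}
\end{center}

Algorithm~1 is a span method that transmits only $x_{(1)}$. It stores the $x_{(j)}$, $w$, and at most one of $a$ and $b$. For class $\cS$, neither $a$ nor $b$ is stored, and the query is simply $y^k=\sum_j\pi_j\xi_{(j)}^k/(L-m)$. The state $x_{(3)}$ is omitted when $\pi_3=0$.

\subsection{Interpretation as a Passive System}

The gradients make the sum of $\rho^{-2k}\ip{\tilde p^k}{\tilde s^k}$ bounded below. For class $\cS$ this is~\eqref{eq:sector}. For class $\cF$ it is the weighted off-by-one inequality of Lessard, Recht, and Packard~\cite{LRP} or its conjugate. It therefore suffices for the algorithm to be passive with respect to the same weights.

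On averages, the algorithm imposes $\bar p=-Z\bar s$, where $\lambda$ acts as a delay and $Z$ is a nonnegative combination of two lossless systems. On disagreements, passivity comes from the nonnegativity of the weights $\pi_j$. Identity~\eqref{eq:K} lets one recursion do both. Its only unstable mode is $\Lambda_1$, and one gossip step reduces the gain of that mode to at most $\rho$. This is why one message is enough.

\subsection{Special Cases}

\paragraph{$n=1$:} If $\rho_\cS=q$, the relation $p=-Zs$ for class $\cS$ is gradient descent with stepsize $2/(L+m)$. If $\rho_\cF=1-1/\sqrt\kappa$, the relation for class $\cF$ is the triple momentum method.

\paragraph{$\kappa\to1$:} Both rates in~\eqref{eq:rates} tend to the consensus rate $\sigma$.

\section{Algorithm Comparison}\label{sec:compare}

We first compare the range of $\sigma$ on which the rate $q$ is reached. SVL tuned for a rate $\rho$ has stepsize $(1-\rho)/m$, so it is no faster than $\rho$ on $f_i(y)=\frac m2|y|^2$. At $\rho=q$, its parameter equations~\cite{SVL} reduce to $\sigma^2=s(q^2-s)/(q^2-s^2)$ with $0<s<q^2$. The maximum over $s$ is $\frac12(1-\sqrt{1-q^2})$. The same threshold appears in~\cite{VLgrad}. Table~\ref{tab} shows the comparison. In particular, for every $\kappa>1$ there is an interval of $\sigma$ on which SVL is not optimal.

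\begin{table}[ht]
\centering
\caption{Largest $\sigma$ for which the rate $q$ is attained.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|ccc}
&Threshold&$\kappa=10$&$\kappa=10^2$&$\kappa=10^4$\\\hline
AugDGM, class $\cF$, fixed graph~\cite{TCX1}&$(\kappa-1)/(3\kappa+1)$&0.290&0.329&0.333\\
SVL, class $\cS$~\cite{SVL}&$(\sqrt\kappa-1)/\sqrt{2\kappa+2}$&0.461&0.633&0.700\\
Algorithm 1, class $\cS$ (optimal)&$(\sqrt\kappa-1)/(\sqrt\kappa+1)$&0.519&0.818&0.980
\end{tabular}
\end{table}

In terms of iteration counts, the cubic for $r_\cS$ and Remark~\ref{rem:simple} give
\[
\frac{\rho_\cS}{1-\rho_\cS}\le\max\Bigl\{\frac{\kappa-1}2,\ \frac{\sqrt{\sigma\kappa}}{1-\sigma}\Bigr\},
\qquad
\frac1{1-\rho_\cF}=\max\Bigl\{\sqrt\kappa,\ \frac12+\frac{\sqrt\kappa}2\,\frac{1+\sigma}{1-\sigma}\Bigr\}\quad(\kappa\ge4).
\]
The second formula supplies the exact constant, for span methods, in the communication complexity of~\cite{KGRG}. If gradients are expensive, one can replace $W^k$ by a product of $\ell$ gossip matrices, and Theorem~\ref{thm:main}(a) then applies with $\sigma^\ell$.

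\section{Conclusion}

The SDP of~\cite{SVL} computes the worst-case rate of every valid algorithm, and its minimum over one-round algorithms is $\rho_\cS$. Extra memory, longer messages, and adaptive coefficients do not improve this rate. Under smoothness and strong convexity, the optimal rate is $\rho_\cF$. We have not addressed the narrower conjecture of~\cite{SVL} that SVL is the best member of its own two-state template.

\appendix
\section{Appendix}

Auxiliary notation is local to each proof.

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

We first show that data satisfying the sector bound come from a single fixed function.

\begin{prop}[Interpolation]\label{prop:interp}
Let $y^\star,u^\star\in\R^d$, and let $(y^k,u^k)$ be a finite or infinite sequence whose deviations from $(y^\star,u^\star)$ satisfy~\eqref{eq:sector}. Suppose the $y^k$ are distinct, differ from $y^\star$, and have no accumulation point in $\R^d\setminus\{y^\star\}$. Then there is a $C^1$ function $f$ with $\nabla f(y^\star)=u^\star$ and $\nabla f(y^k)=u^k$ that satisfies~\eqref{eq:sector} about $y^\star$ at every point.
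\end{prop}

\begin{proof}
We may assume $y^\star=u^\star=0$. Choose disjoint closed balls centered at the $y^k$ with radii $0<\varepsilon_k\le|y^k|/2$. Set $g^k=u^k-\frac{L+m}2y^k$ and
\[
f(y)=\tfrac{L+m}4|y|^2+\sum_k\psi_k(y),\qquad \psi_k(y)=\ip{g^k}{y-y^k}\bigl(1-|y-y^k|/\varepsilon_k\bigr)_+^3 .
\]
If $s=|y-y^k|/\varepsilon_k\le1$, then $\nabla\psi_k(y)$ is the image of $g^k$ under a symmetric matrix with eigenvalues in $\{(1-s)^3,\ (1-s)^2(1-4s)\}$. Both have modulus at most $1-s$. Hence $\nabla\psi_k(y^k)=g^k$ and
\[
|\nabla\psi_k(y)|\le\tfrac{L-m}2(1-s)|y^k|\le\tfrac{L-m}2|y| .
\]
The sum is locally finite away from the origin. Near the origin it is $O(|y|^2)$ with gradient $O(|y|)$. So $f$ is $C^1$ and has the stated properties.
\end{proof}

By~\eqref{eq:svl}, $\rho_{\rm wc}\le\rho_{\rm sdp}$. For the converse, fix $0<\rho<\rho_{\rm sdp}$ with $\rho\ne1$. It suffices to show that $\rho_{\rm wc}\ge\rho$. One of the inequalities in~\eqref{eq:sdp} is infeasible, and we first suppose it is~\eqref{eq:sdpb}.

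\paragraph{A dual solution.} This step follows the duality and factorization argument of Van Scoy and Lessard~\cite{VLiqc}. Since the updates are explicit, the relations $u=\frac{L+m}2y$ and $v=z$ determine a linear map $x^+=A_0x$. This map governs two agents with opposite states when $W^k=\Pi$ and $f_i(y)=\frac{L+m}4|y|^2$. If its spectral radius is at least $\rho$, we are done. Assume it is smaller.

Let $\mathcal M(Q,\nu,\Gamma)$ be the matrix of the quadratic form in~\eqref{eq:sdpb} with the sector term multiplied by $\nu$. Here $Q$ is any symmetric matrix, $\nu\ge0$, and $\Gamma\succeq0$. No such matrix is negative definite. Otherwise we could perturb and rescale to get $\nu=1$. Substituting $u=\frac{L+m}2y$ and $v=z$ would give $A_0^\tp QA_0\prec\rho^2Q$, hence $Q\succ0$, and~\eqref{eq:sdpb} would be feasible.

By separation of convex cones, there is a nonzero $\Xi\succeq0$ with $\tr(\Xi\,\mathcal M(Q,\nu,\Gamma))\ge0$ for all such $(Q,\nu,\Gamma)$. Write $\Xi=VV^\tp$, where $V$ has $d$ columns and row blocks $x,u,v$. Define $x^+,y,z$ by~\eqref{eq:alg1}. Varying $Q$, $\nu$, and $\Gamma$ separately gives
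\[
x^+(x^+)^\tp=\rho^2xx^\tp,\qquad \ip{Ly-u}{u-my}\ge0,\qquad (z-v)(z-v)^\tp\preceq\sigma^2zz^\tp .
\]
Therefore $x^+=\rho xO$ with $O$ orthogonal, and $z-v=zC$ with $\norm C\le\sigma$. If a row of $(y,z)$ vanishes, so does the corresponding row of $(u,v)$. By triangularity, $x=0$ would then force $V=0$. So $x\ne0$.

\paragraph{An instance.} Index the agents by the $n=2^dd!$ signed permutation matrices $G$ of order $d$. These satisfy $\sum_GG=0$ and $\frac dn\sum_G\tr(G^\tp B)\,G=B$ for all $B\in\R^{d\times d}$. Define
\[
(x_G^k,y_G^k,z_G^k,u_G^k,v_G^k)=\rho^k(x,y,z,u,v)\,O^kG,\qquad
W^k_{GH}=\frac1n+\frac dn\tr(H^\tp C_kG),
\]
where $C_k=O^{-k}CO^k$. The map $\mathcal J:B\mapsto(\sqrt{d/n}\,\tr(G^\tp B))_G$ is an isometry of $\R^{d\times d}$ into $1^\perp$. The matrix $W^k-\Pi$ is the composition of $\mathcal J^\tp$, left multiplication by $C_k^\tp$, and $\mathcal J$. So Assumption~\ref{as:W} holds. Also $\sum_HW^k_{GH}H=C_kG$, which gives $\sum_HW^k_{GH}z_H^k=z_G^k-v_G^k$. Equation~\eqref{eq:alg1} holds by construction, and $\sum_Gx_G^0=0$.

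If $y\neq0$, the points $y_G^k$ have norms $\rho^k|y|$ with $\rho\ne1$. Proposition~\ref{prop:interp} then gives functions $f_G$ of class $\cS$ with $\nabla f_G(0)=0$ and $\nabla f_G(y_G^k)=u_G^k$. If $y=0$, then $u=0$ and we take $f_G=\frac m2|\cdot|^2$. In both cases we have a trajectory of the algorithm with $x^\star=0$ and $\norm{x^k}=\rho^k|x|$. Thus $\rho_{\rm wc}\ge\rho$.

If instead~\eqref{eq:sdpa} is infeasible, note that it involves only the restriction of $P$ to $\cN$. Repeat the duality step on $\cN$, with $v=0$ and without $\Gamma$. The resulting trajectory $\rho^kxO^k$ is realized by a single agent, again by Proposition~\ref{prop:interp}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{app:upper}

Put $Y=p+s$, $T=p-s$, and $e=\rho(T-w)$, so that $r=e-Y$. The steady-state values are $p^\star=a^\star=Ly^\star-u^\star$, $s^\star=b^\star=u^\star-my^\star$, and $w^\star=T^\star$. In particular, $e^\star=0$ and $Y^\star_\perp=0$.

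Since $(1-h')(\mu p^k+s^k)=(L-m)y^k-ha^{k-1}-h'b^{k-1}$, the formula for $y^k$ says that
\[
2\sum_j\pi_j\xi_{(j)}=\frac{R-1}{\mu R-1}\bigl((\mu+1)Y+(\mu-1)(T-w)\bigr).
\]
Using $\sum_j\pi_j=K(0)=\frac{R-\mu}{\mu R-1}$ and $\rho(R+1)=R-1$, we can rewrite this as
\begin{equation}\label{eq:scatter}
e+Y=\sum_j\pi_j\,(2\xi_{(j)}+r).
\end{equation}

\paragraph{Average.} The averages obey the linear equations of the algorithm with $W^k$ replaced by $1$. Identify each averaged sequence with its generating series in $\lambda$. Then
\[
2\bar\xi_{(j)}+\bar r=E(\Lambda_j\lambda)\,\bar r,\qquad
\bar e=\frac{\rho(1-\lambda)}{1-\rho^2\lambda}\,\bar T=\frac{R-X}{R+X}\,\bar T .
\]
So~\eqref{eq:scatter} becomes $R\bar p+X\bar s=-K\,(X\bar p+R\bar s)$, and~\eqref{eq:K} reduces this to $\bar p=-Z\bar s$. With $t_+=t$ and $t_-=1-t$, the time-domain form is
\begin{equation}\label{eq:avg}
\mu\bar p^k=-\sum_\pm t_\pm(\bar s^k\pm2\rho\zeta_\pm^k),\qquad \zeta_\pm^{k+1}=\pm\rho\zeta_\pm^k+\bar s^k,
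\end{equation}
with $\zeta_\pm^0=0$. Since $Z=\kappa$ at $\lambda=1$, the constants $\bar p^\star=L\yo$, $\bar s^\star=-m\yo$, and $\zeta_\pm^\star=\bar s^\star/(1\mp\rho)$ also satisfy~\eqref{eq:avg}. Hence $V_c^k=\mu^{-1}\sum_\pm t_\pm|\tilde\zeta_\pm^k|^2$ obeys
\begin{equation}\label{eq:Vc}
V_c^{k+1}-\rho^2V_c^k=-\ip{\bar p^k-\bar p^\star}{\bar s^k-\bar s^\star}.
\end{equation}

\paragraph{Disagreement.} Because $\sigma\le\hat\sigma<1$, we have $\norm{\xi_{(j)\perp}^k}\le\rho\norm{x_{(j)\perp}^k}$ for each $j$. By~\eqref{eq:scatter} and the state updates,
\begin{align*}
\sum_j\pi_j\bigl(\norm{x_{(j)\perp}^{k+1}}^2-\norm{\xi_{(j)\perp}^k}^2\bigr)&=\ip{r_\perp^k}{e_\perp^k+Y_\perp^k}=\norm{e_\perp^k}^2-\norm{\tilde Y_\perp^k}^2,\\
\norm{\tilde w_\perp^{k+1}}^2-\rho^2\norm{\tilde w_\perp^k}^2&=(1-\rho^2)\bigl(\norm{\tilde T_\perp^k}^2-\norm{e_\perp^k}^2\bigr).
\end{align*}
Therefore $V_d^k=\sum_j\pi_j\norm{x_{(j)\perp}^k}^2+\norm{\tilde w_\perp^k}^2/(1-\rho^2)$ satisfies
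\begin{equation}\label{eq:Vd}
V_d^{k+1}-\rho^2V_d^k\le\norm{\tilde T_\perp^k}^2-\norm{\tilde Y_\perp^k}^2=-4\ip{\tilde p_\perp^k}{\tilde s_\perp^k}.
\end{equation}

\paragraph{Functions.} We claim there are numbers $0\le\Phi^k\le\ip{\tilde a^k}{\tilde b^k}/(1-\rho^2)$ such that
\begin{equation}\label{eq:Phi}
\ip{\tilde p^k}{\tilde s^k}\ge\Phi^k-\rho^2\Phi^{k-1}\qquad(k\ge1).
\end{equation}
If $\mu=1$, then~\eqref{eq:sector} allows $\Phi^k=0$. Otherwise the class is $\cF$. Fix an agent $i$, and regard $\tilde a=L\tilde y-\tilde u$ and $\tilde b=\tilde u-m\tilde y$ as functions of $y$. The function
\[
g(y)=f_i(y)-f_i(\yo)-\ip{u_i^\star}{\tilde y}-\tfrac m2|\tilde y|^2
\]
is convex with $(L-m)$-Lipschitz gradient $\tilde b$. By~\cite[Theorem~2.1.5]{Nes}, any two points $y$ and $y^\circ$ satisfy $g(y^\circ)\ge g(y)+\ip{\tilde b}{y^\circ-y}+|\tilde b^\circ-\tilde b|^2/(2(L-m))$. Set $\phi=(L-m)g-\frac12|\tilde b|^2$ and $\psi=\ip{\tilde a}{\tilde b}-\phi$. This inequality, and the one with the two points exchanged, become
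\[
\ip{\tilde a-\tilde a^\circ}{\tilde b}\ge\phi-\phi^\circ,\qquad \ip{\tilde a}{\tilde b-\tilde b^\circ}\ge\psi-\psi^\circ .
\]
Taking $y=\yo$ shows that $\phi$ and $\psi$ are nonnegative everywhere, so both are at most $\ip{\tilde a}{\tilde b}$. Convex combinations now give
\[
\ip{\tilde a-h\tilde a^\circ}{\tilde b}\ge\phi-h\phi^\circ,\qquad \ip{\tilde a}{\tilde b-h'\tilde b^\circ}\ge\psi-h'\psi^\circ .
\]
Let $\Phi^k$ be the average over agents of $\phi(y_i^k)/(1-h)$ if $h>0$, and of $\psi(y_i^k)/(1-h')$ if $h'>0$. Since $h,h'\le\rho^2$, the claim follows.

\paragraph{Bound.} By~\eqref{eq:Vc}--\eqref{eq:Phi}, the quantity $V^k=V_c^k+\frac14V_d^k+\Phi^{k-1}$ satisfies $V^{k+1}\le\rho^2V^k$ for $k\ge1$. Since $y^0=0$ and $\norm{\tilde u^0}\le L\norm{y^\star}$, we have $V^1=O(\Delta^2)$. Here and below, constants depend only on $m$, $L$, and $\sigma$.

It follows that $\tilde\zeta_+^k$, $t_-\tilde\zeta_-^k$, $x_{(2)\perp}^k$, and $\tilde w_\perp^k$ are $O(\Delta\rho^k)$. By~\eqref{eq:avg}, so are the averages of $\tilde s^k$ and $\tilde p^k$. The updates of $w$ and $x_{(2)}$ give the same bound for $\tilde T_\perp^k$ and $r_\perp^k$, and hence for $e^k_\perp$ and $\tilde Y_\perp^k$. Thus $\tilde p^k$ and $\tilde s^k$ are $O(\Delta\rho^k)$. Finally, $\tilde a^k=h\tilde a^{k-1}+(1-h)\tilde p^k$ with $h<\rho$, so $\tilde a^k=O(\Delta\rho^k)$, and likewise for $\tilde b^k$. The result follows from $(L-m)\tilde y^k=\tilde a^k+\tilde b^k$. \qed

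\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:lower}

As in the chain constructions of~\cite{Nes,Scaman}, we make the method discover coordinates in a fixed order. In our chain, a gossip step reveals one coordinate and a gradient evaluation reveals the next. We prove the bound separately for each nonzero term $\rho$ in the maxima~\eqref{eq:rates}.

\paragraph{The network.} Let $\mathsf a,\mathsf b\in\R^2$ be unit vectors with inner product $\sigma$, and let $J$ be the reflection exchanging them. In $\cT=(\R^2)^{\otimes(N+2)}$, define nested subspaces and unit vectors
\[
\cT_k=(\R^2)^{\otimes(k+1)}\otimes\mathsf a^{\otimes(N+1-k)},\qquad
p_k=\mathsf b^{\otimes(k+1)}\otimes\mathsf a^{\otimes(N+1-k)}\in\cT_k\qquad(-1\le k\le N+1).
\]
Let $H_d=\cT\oplus\ell^2$. For $j\ge N+1$, set $p_{j+1}=\sigma p_j+\sqrt{1-\sigma^2}\,\iota_j$ with orthonormal $\iota_j\in\ell^2$. Then $\ip{p_j}{p_l}=\sigma^{|j-l|}$ for all $j,l\ge-1$. Let $H_c$ be a second copy of $H_d$, let $c_j\in H_c$ be the copy of $p_j$, and put $H=H_c\oplus H_d$.

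Define orthogonal maps $U_0,\dots,U_N$ on $\cT$ in one of two ways:
\begin{enumerate}
\item[(i)] every $U_k$ maps $x_1\otimes\dots\otimes x_{N+2}$ to $Jx_{N+2}\otimes x_1\otimes\dots\otimes x_{N+1}$; or
\item[(ii)] $U_k$ applies $J$ to factor number $k+2$.
\end{enumerate}
Extend them by the identity on $\ell^2$ and $H_c$. Let $x=x'\otimes\mathsf a^{\otimes(N+1-k)}$ and $k<j\le N+1$. In both cases, $\ip x{p_j}$ and $\sigma\ip{U_kx}{p_j}$ are equal to $\sigma^{j-k}\ip{x'}{\mathsf b^{\otimes(k+1)}}$. For larger $j$, the projection of $p_j$ on $\cT$ is a multiple of $p_{N+1}$. Hence
\begin{equation}\label{eq:U}
U_k\cT_k\subseteq\cT_{k+1}\qquad\text{and}\qquad(\sigma U_k-I)\cT_k\perp p_j\quad\text{for all }j>k .
\end{equation}

The agents are the elements $g$ of the finite group generated by the $U_k$ and the map $I\oplus(-I)$. For $k\le N$ define
\[
(W^kx)_g=\sigma x_{gU_k}+(1-\sigma)\bar x,
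\]
and let $W^k=W^N$ afterwards. These matrices are entrywise positive and satisfy Assumption~\ref{as:W}. They are all equal in case (i) and symmetric in case (ii).

The \emph{lift} of $x=x_c+x_d\in H$ is the signal $(gx)_g$, whose average is $x_c$. The matrix $W^k$ maps the lift of $x$ to the lift of $\widehat W^kx=x_c+\sigma U_kx_d$. Given a function $F$ on $H$, we set $f_g(y)=F(g^{-1}y)$. The gradient signal at the lift of $y$ is then the lift of $\nabla F(y)$. So every signal produced by a span method is a lift, and from now on we work in $H$.

\paragraph{The chain.} Let $\alpha,\alpha',\beta$ satisfy $\alpha\alpha'=\sigma$ and $\alpha^2+\alpha'^2+\beta^2=1+\sigma^2$. For $k\ge0$ define
\[
o_k=\frac{\beta c_{k-1}+\alpha'p_k-\alpha p_{k-1}}{\sqrt{1-\sigma^2}},\qquad
e_k=\frac{\beta p_k+\alpha c_k-\alpha'c_{k-1}}{\sqrt{1-\sigma^2}} .
\]
These vectors are orthonormal. Indeed, the contributions of $H_c$ and $H_d$ to $\ip{o_k}{e_l}$ cancel, and with $j=|k-l|$,
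\[
\ip{o_k}{o_l}=\ip{e_k}{e_l}=\frac{(1+\sigma^2)\sigma^j-\sigma(\sigma^{|j-1|}+\sigma^{j+1})}{1-\sigma^2}=\delta_{kl}.
\]
For a scalar $\eta$, define
\[
y^\star=\sum_{k\ge0}\rho^{k+1}(\alpha e_k+\beta o_{k+1}-\alpha'e_{k+1}),\qquad
u^\star=\eta\sum_{k\ge0}\rho^k(\alpha'o_k+\beta e_k-\alpha o_{k+1}).
\]
Each term of $y^\star$ lies in $H_c$ and each term of $u^\star$ lies in $H_d$. For $k\ge1$, their coordinates along $(o_k,e_k)$ are
\begin{equation}\label{eq:coords}
\rho^k(\beta,\chi)\quad\text{and}\quad\eta\rho^k(\chi',\beta),\qquad\text{where }\chi=\alpha\rho-\alpha',\quad \chi'=\alpha'-\alpha/\rho .
\end{equation}
Suppose $\nabla F(y^\star)=u^\star$. Then $\nabla f_g(y^\star)=gu^\star$, and these vectors sum to zero. So $\yo=y^\star$ and $\Delta=|y^\star|+|u^\star|/L$, which does not depend on $N$.

Define
\[
\cK_k=\{x\in H_c\oplus\cT_k:\ x\perp o_j,e_j\text{ for all }j>k\},\qquad
\cK_k'=\{x\in\cK_{k+1}:\ x\perp e_{k+1}\}.
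\]
Then $o_j,e_j\in\cK_k$ for $j\le k$, and~\eqref{eq:U} gives $\cK_k+\widehat W^k\cK_k\subseteq\cK_k'$. Suppose that every query $y\in\cK'_k$ made at an iteration $k\le N$ satisfies
\begin{equation}\label{eq:chain}
\nabla F(y)\in\spn\{y,o_0,e_0,\dots,o_{k+1},e_{k+1}\}.
\end{equation}
By induction in~\eqref{eq:span}, $\cU^k\subseteq\cK_k$ and $y^k\in\cK_k'$ for $k\le N$. The error of every agent is therefore
\begin{equation}\label{eq:err}
|y^k-y^\star|\ge\rho^{k+2}\sqrt{\beta^2+\chi^2},
\end{equation}
and the square root is positive for each choice of parameters below.

To obtain a finite dimension $d$, restrict $F$ to the subspace $H_0$ spanned by $\cT$ and the $H_c$- and $H_d$-components of $y^\star$, $u^\star$, and $o_j,e_j$ for $j\le N+1$. This subspace is invariant under the group and the maps $\widehat W^k$. The gradients at $y^\star$ and at the queries lie in $H_0$, so restriction does not change them. It remains to find $F$ in the required class with $\nabla F(y^\star)=u^\star$ and~\eqref{eq:chain}.

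\paragraph{The term $\rho=(\sigma+q_0)/(1+\sigma q_0)$.} Take $\alpha=\sqrt{(1+\sigma^2)/2}$, $\alpha'=\sigma/\alpha$, and $\beta=(1-\sigma^2)/(2\alpha)$. The vectors $\mathsf y=(\beta,\chi)$ and $\mathsf u=(\chi',\beta)$ satisfy
\[
\ip{\mathsf y}{\mathsf u}=-\frac{(1-\rho\sigma)^2-(\rho-\sigma)^2}{2\rho},\qquad
\det(\mathsf y,\mathsf u)=\frac{(\rho-\sigma)(1-\rho\sigma)}\rho .
\]
Since $(\rho-\sigma)/(1-\rho\sigma)=q_0$, the angle between them has sine $2q_0/(1+q_0^2)=q$. Choose $\eta$ so that $\eta\mathsf u$ is the orthogonal projection of $\frac{L+m}2\mathsf y$ on the line through $\mathsf u$. Then $|\eta\mathsf u-\frac{L+m}2\mathsf y|=\frac{L-m}2|\mathsf y|$. So there is a reflection $J_0$ for which $\frac{L+m}2I+\frac{L-m}2J_0$ maps $\mathsf y$ to $\eta\mathsf u$.

Let $\mathcal A$ act as this matrix on each plane $\spn\{o_k,e_k\}$, and as $mI$ on the orthogonal complement of these planes. By~\eqref{eq:coords}, $\ell=u^\star-\mathcal Ay^\star$ lies in $\spn\{o_0,e_0\}$. The quadratic $F(y)=\frac12\ip y{\mathcal Ay}+\ip\ell y$ is of class $\cF$ and has both required properties.

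\paragraph{Parameters for the other terms.} We use two choices.
\begin{enumerate}
\item[(A)] For $\rho=q$ or $\rho=1-1/\sqrt\kappa$, take $(\alpha,\alpha',\beta,\eta)=(\sigma,1,0,0)$ and set $\tau=0$.
\item[(B)] For $\rho=r_\cC$ with $\sigma>0$, take $\alpha=\alpha'=\sqrt\sigma$, $\beta=1-\sigma$, and $\eta=m\beta/\chi'$. Set $\tau=\eta\beta/\chi$. By~\eqref{eq:root},
\[
\tau=m\,\frac{\rho(1-\sigma)^2}{\sigma(1-\rho)^2}=m\,\frac{E(\rho)^2-1}{E(\sigma)^2-1}=L+\frac{L-m}{M_\cC(\rho)-1}.
\]
\end{enumerate}
Let $\Pi_e$ be the orthogonal projection on the closed span of $e_1,e_2,\dots$, and let $\omega=\Pi_ey^\star=\chi\sum_{j\ge1}\rho^je_j$. For both choices,~\eqref{eq:coords} gives
\begin{equation}\label{eq:ustar}
u^\star=my^\star+(\tau-m)\,\omega+\ell,\qquad\text{with }\ell\in\spn\{o_0,e_0\}.
\end{equation}

\paragraph{The terms $q$ and $r_\cS$.} In both cases $|\tau-\frac{L+m}2|=\frac{L-m}{2\rho}$. Put $z=u^\star-\frac{L+m}2y^\star$, and let $z_k$ be its projection on $\spn\{o_j,e_j:j\le k+1\}$. We run the method against the following oracle. A new query $y\in\cK_k'$ at iteration $k\le N$ receives the answer $u=\frac{L+m}2y+z_k$. A repeated query receives its earlier answer. These answers satisfy~\eqref{eq:chain}. By~\eqref{eq:ustar} and the definition of $\cK_k'$,
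\[
\bigl|\tilde u-\tfrac{L+m}2\tilde y\bigr|^2=|z-z_k|^2
=\bigl(\tfrac{L-m}2\bigr)^2\Bigl(\sum_{j\ge k+2}\ip{y^\star}{o_j}^2+\sum_{j\ge k+1}\ip{y^\star}{e_j}^2\Bigr)
\le\bigl(\tfrac{L-m}2\bigr)^2|\tilde y|^2 .
\]
The queries differ from $y^\star$ by~\eqref{eq:err}. Proposition~\ref{prop:interp}, applied in $H_0$, gives a function $F$ of class $\cS$ that has $\nabla F(y^\star)=u^\star$ and agrees with all the answers. Since the method is deterministic, it makes the same queries on $F$.

\paragraph{The terms $1-1/\sqrt\kappa$ and $r_\cF$.} Define $\nu>0$ by $\nu/(1+\nu)=(1-\rho)^2$. Then $\tau=m-(L-m)\nu$ in case (A), and $\tau=L+(L-m)\nu$ in case (B). We use a function of the type introduced by Drori and Taylor~\cite{DT} for the centralized problem. Let $\Omega$ be the closed convex hull of the points
\[
s_j=-\nu\chi\Bigl(\sum_{1\le i<j}\rho^ie_i+\frac{\rho^j}{1-\rho}e_j\Bigr)\qquad(j\ge1),
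\]
and define
\[
\Psi(y)=\max_{s\in\Omega}\ \bigl\{\ip s{y-(1+\nu)\omega}-\tfrac12|s|^2\bigr\}.
\]
This function is convex and depends only on $\Pi_ey$. Its gradient is the projection of $y-(1+\nu)\omega$ on $\Omega$, which is $1$-Lipschitz. Since $-\nu\omega=\lim_js_j\in\Omega$, we have $\nabla\Psi(y^\star)=-\nu\omega$.

We claim that if $y\perp e_j$ for all $j\ge l$, where $l\ge1$, then $\nabla\Psi(y)\in\operatorname{conv}\{s_1,\dots,s_l\}$. Let $s$ be the projection of $y-(1+\nu)\omega$ on this polytope, and let $x=y-(1+\nu)\omega-s$. Write $\ip x{e_j}=-\chi\rho^jx_j$. Then $x_j=1+\nu$ for $j>l$, and $x_l\ge1+\nu-\frac\nu{1-\rho}=(1+\nu)\rho$. So for all $j\ge l$,
\[
\ip x{s_{j+1}-s_j}=-\frac{\nu\chi^2\rho^{2j+1}}{1-\rho}\,(x_j-\rho x_{j+1})\le0 .
\]
The inequality $\ip x{s_j-s}\le0$ holds for $j\le l$ by the choice of $s$, and therefore holds for all $j$. Hence $s$ is also the projection on $\Omega$, which proves the claim.

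Now set
\[
F(y)=\tfrac m2|y|^2+\ip\ell y+(L-m)\cdot
\begin{cases}\Psi(y)&\text{in case (A)},\\ \frac12|\Pi_ey|^2-\Psi(y)&\text{in case (B)}.\end{cases}
\]
Both functions after the brace are convex with $1$-Lipschitz gradient, so $F$ is of class $\cF$. Equation~\eqref{eq:ustar} gives $\nabla F(y^\star)=u^\star$, and the claim with $l=k+1$ gives~\eqref{eq:chain}. \qed

\subsection{Proof of Corollary~\ref{cor:lti}}\label{app:cor}

A valid one-round algorithm started at $x^0=0$ is a span method. If $D_{zu}\ne0$, the gossip step follows the gradient, and we count it as the first step of the next iteration. Suppose~\eqref{eq:sdp} were feasible for some $\rho<\rho_\cS$. Since $\norm{I-W^k}\le2$, inequality~\eqref{eq:svl} would give $\norm{y^k-y^\star}\le C'\Delta\rho^k$ on all instances, with one constant $C'$. This contradicts Theorem~\ref{thm:main}(b) for large $N$. So $\rho_{\rm wc}=\rho_{\rm sdp}\ge\rho_\cS$.

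Conversely, Algorithm~1 for class $\cS$ has the one-round form~\eqref{eq:alg}, with states $x_{(j)}$ and $w$ and with message $z=x_{(1)}$. Since $K(1)=-1$, it has the fixed point
\[
x_{(j)}^\star=-\frac{(L-m)\,y^\star}{1-\Lambda_j},\qquad w^\star=(L+m)y^\star-2u^\star .
\]
Choose $F_x$ so that $\cN$ is the reachable subspace of $(A,B_u)$. The derivation of~\eqref{eq:avg} is valid for an arbitrary input sequence $\bar u$, and every admissible initial average is reached from zero by a finite input sequence. So~\eqref{eq:avg} holds for every admissible initial state, with suitable $\zeta_\pm^0$.

The argument of Appendix~\ref{app:upper} now shows that $\tilde y^k$, $\tilde u^k$, and the disagreement part of the state error are $O(\rho^k)$, with a constant depending on the initial state. The same bound follows for $\tilde w^k$, whose update has pole $\rho^2$, and then for $\tilde r^k$. Averaging the formula for $y$ at iterations $k$, $k+1$, and $k+2$ gives
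\[
\sum_j\pi_j\Lambda_j^i\,\bigl(\bar x_{(j)}^k-\bar x_{(j)}^\star\bigr)=O(\rho^k)\qquad(i=1,2,3).
\]
The $\Lambda_j$ are distinct and nonzero, and $\pi_j>0$ for each state that is kept. Hence the whole state error is $O(\rho^k)$. Finally, for $n=1$ the trajectory from zero stays in $\cN$ and converges to the fixed point, so $\theta\in\cN$. The algorithm is therefore valid, and $\rho_{\rm wc}\le\rho_\cS$. \qed

\end{document}
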